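# Sharp local well-posedness for quadratic Schrödinger equations on the half-line

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the well-posedness threshold of the Dirichlet problem for $iu_t-u_{xx}=\alpha u^2+\beta\bar u^2+\gamma|u|^2$ on the half-line, with data in $H^s\times H^{(2s+1)/4}$. The threshold is $s=-1$ if $\gamma=0$ and $s=-1/4$ if $\gamma\ne0$. The problem is analytically well-posed at the threshold and ill-posed below it. For the nonlinearity $u^2$ with zero initial data, we treat boundary data in the whole scaling-subcritical range $s>-3/2$, which goes below the threshold of the Cauchy problem on the line.

## 1. Introduction

Let $P=i\partial_t-\partial_x^2$ and $Q(u)=\alpha u^2+\beta\bar u^2+\gamma|u|^2$, with $(\alpha,\beta,\gamma)\in\mathbb C^3\setminus\{0\}$. We study
$$Pu=Q(u)\ \text{ in }\Omega_T=(0,T)\times\mathbb R^+,\qquad u|_{t=0}=u_0,\qquad u|_{x=0}=f. \tag{1}$$
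The data $(u_0,f)$ lie in
$$D^s=H^s(\mathbb R^+)\times H^{r(s)}(\mathbb R^+),\qquad r(s)=(2s+1)/4.$$

### Previous results

Cavalcante [3], building on Colliander–Kenig [5] and Holmer [8], constructed solutions of (1) for $s>-3/4$ when $Q=u^2$ or $\bar u^2$, and for $s>-1/4$ when $Q=|u|^2$. He left uniqueness for (1) open. Li and Yang [12] gave another proof for $u^2$, again for $s>-3/4$, with uniqueness in a restriction space. To my knowledge these are the best known ranges for (1). For KdV on the half-line, the endpoint $H^{-3/4}$ was recently reached in [4].

On the line, the same ranges are due to Kenig, Ponce and Vega [9]. The sharp ranges there are $s\ge-1$ for $u^2$ (Bejenaru–Tao [1]) and $\bar u^2$ (Kishimoto [10]), and $s\ge-1/4$ for $|u|^2$ (Kishimoto–Tsugawa [11]).

### New results

Put $s_0=-1$ if $\gamma=0$ and $s_0=-1/4$ if $\gamma\neq0$. Let
$$\mathcal C^s_T=C([0,T];H^s(\mathbb R^+))\cap C_b([0,\infty)_x;H^{r(s)}(0,T)).$$
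We call $u\in\mathcal C^s_T$ a *solution* if it takes the data and $Q(\eta_\varepsilon*u)\to Pu$ in $\mathcal D'(\Omega_T)$ for every smooth, compactly supported space-time mollifier $\eta_\varepsilon$. For $u\in L^2_{\rm loc}$ this is the usual meaning of the equation. A *strong solution* is one in $C([0,T];H^2)\cap C^1([0,T];L^2)$.

Section 2 defines Hilbert spaces $X^s$ on $\mathbb R^2$. Let $X^s_T$ be the space of restrictions to $\Omega_T$, with the quotient norm, and let $Z^s_T=X^s_T\cap\mathcal C^s_T$.

**Theorem 1.** Let $s_0\le s\le0$.

(a) Let $R>0$ and $T=c(1+R)^{-4}$, where $c=c(s,Q)>0$. Every $(u_0,f)\in D^s$ with $\|(u_0,f)\|_{D^{s_0}}<R$ has a solution in $Z^s_T$. The solution map is real analytic from this open subset of $D^s$ to $Z^s_T$. For small $R$ one may take $T=1$.

(b) For every $T>0$, solutions are unique in $Z^{s_0}_T$. This class contains all strong solutions.

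**Theorem 2.** Let $0<T\le1$ and $s'\le s_0$. Consider the solution map on the data in $C_c^\infty(\mathbb R^+)^2$ that lie in an arbitrarily small ball about $0$ in $D^{s_0}$, with values in $C([0,T];H^{s'}(\mathbb R^+))$.

(a) If $s<s_0$, its restriction to $f=0$ is discontinuous at $0$ for the $H^s$ norm.

(b) If $r<r(s_0)$, it is not uniformly continuous for the $H^{s_0}\times H^r$ norm. If also $\gamma\ne0$, its restriction to $u_0=0$ is discontinuous at $0$ for the $H^r$ norm.

So neither exponent in Theorem 1 can be lowered. For $u^2$, however, the obstruction in (b) needs an incoming wave. Without one, the boundary data can be much rougher.

**Theorem 3.** Let $Q(u)=u^2$ and $u_0=0$.

(a) Let $-3/2<s<-1$, so that $r=r(s)\in(-1/2,-1/4)$. For each $R>0$ there are $T>0$ and an analytic map $f\mapsto u$ from $\{\|f\|_{H^r(\mathbb R^+)}<R\}$ to $\mathcal C^s_T$ such that $u$ solves (1). If $f\in C_c^\infty(\mathbb R^+)$, then $u$ is the strong solution. The map is therefore the unique continuous extension of the strong solution map.

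(b) Let $0<T\le1$ and $\chi\in C_c^\infty(0,T)$. There are strong solutions $u_N$ with $u_N\to0$ in $\mathcal D'(\Omega_T)$ whose boundary data tend to $ie^{2t}\chi^2$ in $H^r(0,T)$ for every $r<-1/2$. Thus continuous dependence fails for $r<-1/2$.

The scaling-critical case $r=-1/2$ of Theorem 3 is left open.

### Method

As in [1, 10, 11], we modify the Bourgain weight, and we use the Cauchy–Schwarz method of [9]. Our weight handles all three nonlinearities and also controls boundary traces. It is too large near $\tau=-\xi^2$ for the usual extension [6] of the boundary operator of [2], so we use an extension whose Fourier transform vanishes there. Specially designed extensions also appear in [4, 12].

Theorem 2 follows the second-iterate principle of [1]. Theorem 3 uses a normal form series with no resonances. It is related in spirit to the theory for one-sided Fourier support [13].

### Notation

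We write $\langle y\rangle=1+|y|$, $S(t)=e^{-it\partial_x^2}$ and $\check a(\zeta)=a(-\zeta)$. Fix $\psi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$.

Sobolev spaces on intervals are restriction spaces. Let $H^r_+$ be the closure of $C_c^\infty(\mathbb R^+)$ in $H^r(\mathbb R)$, which consists of the elements supported in $[0,\infty)$. We use two standard facts (see [5]). First, $H^s(\mathbb R^+)$ is the dual of $H^{-s}_+$. Second, for $|r|<1/2$, multiplication by $1_{t>0}$ is bounded on $H^r(\mathbb R)$ and identifies $H^r(\mathbb R^+)$ with $H^r_+$.

## 2. The spaces

For $\zeta=(\tau,\xi)$ put
$$\sigma=\tau-\xi^2,\qquad \Lambda=(1+|\tau|+\xi^2)^{1/2},\qquad M_\nu=\langle\tau-\nu\xi^2\rangle\quad(\nu=1,0,-1).$$
We write the last three as $M_+,M_0,M_-$, and let $M_*$ be their minimum. The functions $\Lambda$ and $M_*$ are even, and $\Lambda$ is subadditive. Also $M_\nu\le\Lambda^2\le M_\nu+2\xi^2$, and the two largest $M_\nu$ are comparable to $\Lambda^2$.

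Define
$$\kappa=\Big(\frac{\Lambda^2}{\Lambda+M_-}\Big)^{2/3},\qquad w=\min\Big\{1,\frac{M_+^{2/3}}{\Lambda}\Big\}\,\kappa\,\Big(\frac{\Lambda^2}{M_0}\Big)^{1/3},\qquad w_s=\Lambda^{s+1}w.$$
For $-1\le s\le0$ let
$$\|u\|_{X^s}=\|w_s\hat u\|_{L^2},\qquad Z^s=X^s\cap C_b(\mathbb R;H^s(\mathbb R)).$$

Let $A=\{M_+\le\Lambda^{3/2}\}$. On $A$ we have $\Lambda\sim\langle\xi\rangle\sim\langle\tau\rangle^{1/2}$, and $|\xi|\ge\Lambda/2$ once $\Lambda\ge4$. Moreover
$$1\lesssim\kappa\le\Lambda^{2/3},\qquad w\gtrsim\Lambda^{-1}M_+^{2/3}\ \text{ on }A,\qquad w\ge\kappa\ \text{ off }A. \tag{2}$$

Put $m=w/M_+$. According as $M_*$ equals $M_+$, $M_-$ or $M_0$, the function $m$ is comparable to
$$\min\{M_+^{-1},\Lambda^{-1}M_+^{-1/3}\},\qquad \Lambda^{-2/3}(\Lambda+M_-)^{-2/3},\qquad\text{or}\qquad \Lambda^{-4/3}M_0^{-1/3}.$$
In each case
$$m\lesssim\mu:=\Lambda^{-1}M_*^{-1/3},\qquad m\lesssim M_*^{-1},\qquad m\lesssim\Lambda^{-1}M_+^{-1/6}. \tag{3}$$
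Since $\int_{\Lambda\sim N}\mu^2\lesssim N^{-2}\cdot N\cdot N^{2/3}=N^{-1/3}$, we have $\mu\in L^2(\mathbb R^2)$.

**Lemma 4.** Let $-1\le s\le0$.

(a) $X^s$ embeds in $C_b(\mathbb R_x;H^{r(s)}(\mathbb R_t))$.

(b) $\|S(t)g(t)\|_{Z^s}\lesssim\|g\|_{H^1(\mathbb R;H^s)}$ and $\|u\|_{X^s}\lesssim\|\Lambda^2\hat u\|_2$.

(c) Let $U_\lambda(t,x)=\lambda^2U(\lambda^2t,\lambda x)$. For $0<\lambda\le1$,
$$\|\psi(t) U_\lambda\|_{X^s}\lesssim\lambda^{1/2}\|U\|_{X^s}.$$

*Proof.* (a) We have $w^{-2}\lesssim\langle\tau\rangle M_+^{-4/3}$ on $A$ and $w^{-2}\lesssim(\langle\tau\rangle/\Lambda^2)^{2/3}$ off $A$. Both bounds have $\xi$-integral $O(\langle\tau\rangle^{1/2})$. Hence $\int w_s^{-2}d\xi\lesssim\langle\tau\rangle^{-2r(s)}$, and Cauchy–Schwarz gives $\|\langle\tau\rangle^{r(s)}\hat u\|_{L^2_\tau L^1_\xi}\lesssim\|u\|_{X^s}$.

(b) By (3), $w_s\lesssim\Lambda^sM_+\lesssim\langle\xi\rangle^sM_+\le\Lambda^2$.

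(c) Since $w_s(\tau+\tau',\xi)\lesssim\langle\tau'\rangle^Cw_s(\tau,\xi)$, Young's inequality in $\tau$ gives
$$\|\psi V\|_{X^s}\lesssim\min\{\|w_s\hat V\|_2,\ \|w_s\hat V\|_{L^2_\xi L^1_\tau}\}.$$
Write $g^\lambda(\tau,\xi)=g(\lambda^2\tau,\lambda\xi)$. For $V=U_\lambda$ these two norms equal $\lambda^{1/2}\|w_s^\lambda\hat U\|_2$ and $\lambda^{3/2}\|w_s^\lambda\hat U\|_{L^2_\xi L^1_\tau}$. Note that $w_s^\lambda/w_s\le w^\lambda/w$. Split $\hat U$ at $|\sigma|=\lambda^{-2}$.

Where $|\sigma|>\lambda^{-2}$, we have $\Lambda^\lambda\sim\lambda\Lambda$, $M_+^\lambda\sim\lambda^2M_+$ and $M_\nu^\lambda\ge\lambda^2M_\nu$. Thus $w^\lambda\lesssim w$, factor by factor, and we use the first norm.

Where $|\sigma|\le\lambda^{-2}$, we have $w^\lambda\lesssim\langle\lambda\xi\rangle^{-1}$. By (2), $\int_{|\sigma|\le\lambda^{-2}}w^{-2}d\tau\lesssim\langle\xi\rangle^2+\lambda^{-2}$. So $w^\lambda/w$ has $L^2_\tau$ norm $O(\lambda^{-1})$ on this set, and we use the second norm with Cauchy–Schwarz. ∎

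Let $\mathcal R$ be the Fourier multiplier $(1+i\sigma)^{-1}$, that is,
$$\mathcal RF(t)=\int_{-\infty}^te^{-(t-t')}S(t-t')F(t')\,dt'.$$
It is a bijection of $\mathcal S'(\mathbb R^2)$. Define the source space $Y^s$ by $\|F\|_{Y^s}=\|\mathcal RF\|_{Z^s}$. Then
$$\|F\|_{Y^s}\lesssim\|\Lambda^{s+1}m\hat F\|_2+\|\langle\xi\rangle^sM_+^{-1}\hat F\|_{L^2_\xi L^1_\tau}. \tag{4}$$

## 3. Bilinear estimates

For $H\ge0$ put
$$[H]=\|mH\|_2+\|\langle\xi\rangle^{-1}M_+^{-1}H\|_{L^2_\xi L^1_\tau},\qquad [H]_*=[H]+[\check H].$$
By (4), $\|F\|_{Y^s}\lesssim[\Lambda^{s+1}|\hat F|]$ and $\|\bar F\|_{Y^s}\lesssim[\Lambda^{s+1}|\hat F|]_*$. From (3), Cauchy–Schwarz in $\tau$, and $\mu\in L^2$ we get
$$[H]_*\lesssim\|\langle\xi\rangle^{-1}M_*^{-1/3}H\|_2,\qquad [H]\lesssim\|\langle\xi\rangle^{-1}M_+^{-1/6}H\|_2,\qquad [\Lambda^{-1/3}]_*<\infty. \tag{5}$$

**Lemma 5.** For $a,b\ge0$ and each $\nu$,
$$\|a*b\|_2\lesssim\|M_+^{2/3}a\|_2\|M_\nu^{1/3}b\|_2,\qquad \|M_*^{-1/3}(a*b)\|_2\lesssim\|M_+^{2/3}a\|_2\|b\|_2.$$

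*Proof.* For $\nu=0,1$, the first bound follows from Cauchy–Schwarz and
$$\int M_+(\zeta_1)^{-4/3}M_\nu(\zeta-\zeta_1)^{-2/3}d\zeta_1\lesssim\int\langle\tau-\xi_1^2-\nu(\xi-\xi_1)^2\rangle^{-2/3}d\xi_1\lesssim1.$$
The case $\nu=-1$ reduces to $\nu=1$ by Plancherel, because $|uv|=|u\bar v|$. The second bound follows by duality. ∎

Call $a\ge0$ a *wave* if it is supported in $A$ and $\|M_+^{2/3}a\|_2\le1$. A wave satisfies $\|a\|_{L^2_\xi L^1_\tau}\lesssim1$.

**Lemma 6.** Let $a_1,a_2$ be waves, and let $b\ge0$ with $\|b\|_2\le1$. Then:

(i) $[(\Lambda a_1)*(\Lambda a_2)]_*\lesssim1$.

(ii) $[(\Lambda a_1)*(\kappa^{-1}b)]_*+[(\Lambda^{1/3}a_1)*b]_*\lesssim1$.

(iii) $\big[\Lambda^{3/4}\big((\Lambda^{1/4}a_1)*(\Lambda^{1/4}\check a_2)\big)\big]\lesssim1$.

*Proof.* Subscripts $1,2$ refer to the input frequencies $\zeta_1,\zeta_2$, and $L_j=M_+(\zeta_j)$. Other weights are evaluated at the output frequency $\zeta$. In each part, $K$ is the total weight inside the convolution integral, and $H$ is the contribution of the region under discussion.

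**(i)** Here $\zeta=\zeta_1+\zeta_2$ and $K=\Lambda_1\Lambda_2$. By symmetry assume $\Lambda_1\ge\Lambda_2$. If $\Lambda_1$ is large, then $\tau\ge\xi_1^2-2\Lambda_1^{3/2}\ge\Lambda_1^2/5$. Hence $M_0,M_-\gtrsim\Lambda_1^2$ in all cases.

Where $M_+\ge K/10$, we have $K\lesssim M_*$. By (3), Lemma 5 and Young's inequality,
$$[H]_*\lesssim\|a_1*a_2\|_2+\|a_1*a_2\|_{L^\infty_\xi L^1_\tau}\lesssim1.$$

Where $M_+<K/10$, the inequality $\xi^2\ge\tau-M_+$ gives $\langle\xi\rangle\gtrsim\Lambda_1$. If $\Lambda_2\ge4$, the identity $\sigma-\sigma_1-\sigma_2=-2\xi_1\xi_2$ gives $L_1+L_2\ge\frac25K$. So, for every value of $\Lambda_2$,
$$K\lesssim\langle\xi\rangle\Lambda_2\lesssim\langle\xi\rangle(L_1^{2/3}+L_2^{2/3}).$$
Apply (5) and the second bound of Lemma 5.

**(ii)** Here $\zeta=\zeta_1+\zeta_2$ and $K=\Lambda_1(\kappa_2^{-1}+\Lambda_1^{-2/3})$. Put $N=\langle\xi_1\rangle\sim\Lambda_1$. Where $\langle\xi\rangle\ge N/100$, we have $K\lesssim\langle\xi\rangle$, so (5) and Lemma 5 apply.

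Suppose $\langle\xi\rangle<N/100$. Then $|\xi_2|\sim N$, so $\kappa_2^{-3/2}\lesssim N^{-1}+N^{-2}M_-(\zeta_2)$. For each $\nu$,
$$\tau_2+\xi_2^2=(\tau-\nu\xi^2)-\sigma_1+(1+\nu)\xi^2-2\xi\xi_1.$$
Therefore
$$K\lesssim N\min\{1,\ N^{-2}(L_1+M_*+N\langle\xi\rangle)\}^{2/3}.$$
We split according to which of $L_1$, $M_*$, $N\langle\xi\rangle$ is largest.

*Case 1: $L_1$ is largest.* Then $\Lambda\lesssim N$ and $K\lesssim N^{-1/3}L_1^{2/3}$. Cauchy–Schwarz gives $H\lesssim\Lambda^{-1/3}$ pointwise, and we use (5).

*Case 2: $M_*$ is largest.* Then $K\lesssim N\min\{1,M_*/N^2\}^{2/3}\le M_*^{1/2}\le\Lambda$. Lemma 5 gives $\|\mu H\|_2\lesssim1$. Also, uniformly in $N$ and $\xi$,
$$\big\|M_\pm^{-1}N\min\{1,M_\pm/N^2\}^{2/3}\big\|_{L^2_\tau}\lesssim1.$$
Cauchy–Schwarz in $\tau$ then gives
$$\|M_\pm^{-1}H(\cdot,\xi)\|_{L^1_\tau}\lesssim\int\|a_1(\cdot,\xi_1)\|_{L^1}\|b(\cdot,\xi-\xi_1)\|_{L^2}\,d\xi_1\lesssim1.$$
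This suffices because $\langle\xi\rangle^{-1}\in L^2$.

*Case 3: $N\langle\xi\rangle$ is largest.* Then $K\lesssim N^{1/3}\langle\xi\rangle^{2/3}$. By (5), duality and Cauchy–Schwarz, it suffices to bound
$$\int N^{2/3}\langle\xi\rangle^{-2/3}M_\nu(\zeta_1+\zeta_2)^{-2/3}L_1^{-4/3}\,d\zeta_1$$
over the region, uniformly in $\zeta_2$ and $\nu$. After integration in $\tau_1$, this is at most a constant times
$$|\xi_2|^{2/3}\int_{|\xi|\le|\xi_2|/50}\langle\xi\rangle^{-2/3}\langle h(\xi)\rangle^{-2/3}d\xi,\qquad h(\xi)=\tau_2+(\xi-\xi_2)^2-\nu\xi^2.$$
On this interval $|h'|\ge|\xi_2|$. So $|h(\xi)|\ge|\xi_2||\xi-\xi_*|$, where $\xi_*$ minimizes $|h|$ on the interval. We are left with $\int\langle\xi\rangle^{-2/3}|\xi-\xi_*|^{-2/3}d\xi\lesssim1$.

**(iii)** Here $\zeta=\zeta_1-\zeta_2$, $K=\Lambda^{3/4}\Lambda_1^{1/4}\Lambda_2^{1/4}$, and
$$\sigma-\sigma_1+\sigma_2=2\xi\xi_2. \tag{6}$$

Where $\langle\xi\rangle\ge\langle\xi_2\rangle/100$, we have $\Lambda,\Lambda_1\lesssim\langle\xi\rangle$ and $\Lambda_2^2\lesssim\langle\xi\xi_2\rangle$. Thus $K\lesssim\langle\xi\rangle(M_+^{1/8}+L_1^{1/8}+L_2^{1/8})$. By the second bound in (5),
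$$[H]\lesssim\|(M_+^{1/8}a_1)*\check a_2\|_2+\|a_1*(M_-^{1/8}\check a_2)\|_2.$$
Reflect the first term. Both terms are then $O(1)$ by Lemma 5 with $\nu=-1$, since $\frac18+\frac13<\frac23$.

In the remaining region $|\xi_2|>99\langle\xi\rangle$. Restrict to $N\le|\xi_2|<2N$ with $N$ dyadic, so that $|\xi_1|\sim N$ and $K\lesssim N^{1/2}\Lambda^{3/4}$. Let $d_{j,N}$ be the $L^2$ norm of $M_+^{2/3}a_j$ over $N/2\le|\xi_j|\le4N$. We claim that, for each $\xi$,
$$\|mH\|_{L^2_\tau}+\langle\xi\rangle^{-1}\|M_+^{-1}H\|_{L^1_\tau}\lesssim N^{1/2}\langle N\xi\rangle^{-5/8}d_{1,N}d_{2,N}. \tag{7}$$
This proves (iii), because $\|N^{1/2}\langle N\xi\rangle^{-5/8}\|_{L^2_\xi}\sim1$ and $\sum_Nd_{1,N}d_{2,N}\lesssim1$.

To prove (7), note that $\Lambda^{3/4}m\lesssim1$ and $\langle\xi\rangle^{-1}\Lambda^{3/4}M_+^{-1}\lesssim M_+^{-5/8}$ everywhere.

Suppose $|\sigma|\ge|\xi\xi_2|$. Then $|\sigma|\ge99\xi^2$, so $M_*\sim M_+\sim\Lambda^2$. By (3), $\Lambda^{3/4}m\lesssim M_+^{-5/8}\le\langle N\xi\rangle^{-5/8}$. Young's inequality bounds the convolution of the localized waves in $L^\infty_\xi(L^1_\tau\cap L^2_\tau)$ by $Cd_{1,N}d_{2,N}$. This gives (7).

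Otherwise (6) gives $1\lesssim\langle N\xi\rangle^{-2/3}(L_1^{2/3}+L_2^{2/3})$. Now (7) follows from $L^2_{\xi,\tau}*L^2_\xi L^1_\tau\subset L^\infty_\xi L^2_\tau$ and $M_+^{-5/8}\in L^2_\tau$. ∎

Let $Q(u,v)=\alpha uv+\beta\bar u\bar v+\frac\gamma2(u\bar v+\bar uv)$.

**Proposition 7.** The map $Q$ extends continuously to $X^{s_0}\times X^{s_0}$, and for $s_0\le s\le0$,
$$\|Q(u,v)\|_{Y^s}\lesssim\|u\|_{X^s}\|v\|_{X^{s_0}}+\|u\|_{X^{s_0}}\|v\|_{X^s}. \tag{8}$$

*Proof.* By density, assume that $\hat u,\hat v$ have compact support. Write $u=u'+u''$ with $\widehat{u'}=1_A\hat u$, and similarly for $v$. For $u$ of unit norm, (2) provides a wave $a$ and a function $b$ with $\|b\|_2\le1$ such that

- $|\widehat{u'}|\lesssim\Lambda a$ and $|\widehat{u''}|\lesssim\kappa^{-1}b$, in the case of $X^{-1}$;
- $|\widehat{u'}|\lesssim\Lambda^{1/4}a$ and $|\widehat{u''}|\lesssim\Lambda^{-3/4}b$, in the case of $X^{-1/4}$.

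First consider the terms containing $u'$ or $v'$. For $uv$ and $\bar u\bar v$, parts (i) and (ii) of Lemma 6 give the bound $X^{-1}\times X^{-1}\to Y^{-1}$. For $u'\bar v'$, part (iii) gives the bound $X^{-1/4}\times X^{-1/4}\to Y^{-1/4}$. Part (ii) gives the same bound for $u'\overline{v''}$ and its conjugate, because
$$\Lambda^{3/4}\Lambda_1^{1/4}\Lambda_2^{-3/4}\le\Lambda_1\Lambda_2^{-3/4}+\Lambda_1^{1/4}\le\Lambda_1\kappa_2^{-1}+\Lambda_1^{1/3}.$$
Exchanging $u$ and $v$ covers the other such terms. Larger $s$ follows from $\Lambda^\theta\le\Lambda_1^\theta+\Lambda_2^\theta$ for $0\le\theta\le1$.

It remains to treat $F=Q(u'',v'')$. Let $D$ be the right side of (8). Since $w\gtrsim1$ off $A$, we have $\|F\|_{L^1}\lesssim D$ and $|\hat F|\lesssim D\Lambda^{-s-1}$. Thus $\|\mathcal RF\|_{X^s}\lesssim D\|m\|_2\lesssim D$.

If $s=-1$, the embedding $L^1(\mathbb R)\subset H^{-1}$ bounds $\mathcal RF$ in $C_b(\mathbb R;H^{-1})$. If $s>-1$, use (4) and
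$$\langle\xi\rangle^s\Lambda^{-s-1}\lesssim\langle\xi\rangle^{\theta-1}M_+^{-\theta/2},\qquad\theta=\min\{s+1,1/4\}.\qquad∎$$

Mollifications converge in $X^{s_0}$, so $Q(u,v)=\lim Q(\eta_\varepsilon*u,\eta_\varepsilon*v)$ in $\mathcal S'$. Hence $Q$ is *local*: its restriction to an open set depends only on the restrictions of $u$ and $v$. It also agrees with the nonlinearity in our definition of solution.

## 4. The linear problem

Throughout this section $-1\le s\le0$ and $r=r(s)$. Choose $\rho\in\mathcal S(\mathbb R)$ with
$$\rho(x)=e^{-x}\ \ (x\ge0),\qquad\hat\rho(0)=\hat\rho(1)=\hat\rho(-1)=0.$$
This is possible because the three evaluations are linearly independent functionals on $C_c^\infty(-\infty,0)$. Define
$$Bh=\frac1{2\pi}\int_0^\infty e^{it\tau-ix\sqrt\tau}\,\hat h(\tau)\,d\tau+\frac1{2\pi}\int_{-\infty}^0e^{it\tau}\rho(x\sqrt{|\tau|})\,\hat h(\tau)\,d\tau.$$

**Lemma 8.** For $h\in H^r_+$ we have $\|\psi Bh\|_{Z^s}\lesssim\|h\|_{H^r}$ and $Bh|_{x=0}=h$. For $x>0$ we have $PBh=0$ and $Bh|_{t=0}=0$.

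*Proof.* By density assume $h\in C_c^\infty(\mathbb R^+)$. For $x\ge0$,
$$Bh=\frac1{2\pi}\int e^{it\tau-x\sqrt{-\tau}}\hat h(\tau)\,d\tau,$$
where the root is the boundary value of the principal root from $\operatorname{Im}\tau<0$. In that half-plane $\hat h$ is holomorphic and decays rapidly. Cauchy's theorem gives $Bh|_{t=0}=0$. The other identities are immediate.

For the estimate, split the integral into three parts. The part $\tau>0$ is $S(t)\phi$ with $\hat\phi(\xi)=2|\xi|\hat h(\xi^2)1_{\xi<0}$, and $\|\phi\|_{H^s}\lesssim\|h\|_{H^r}$. The part $-1<\tau<0$ is bounded in $C^1_b(\mathbb R;H^2)$, since $\|\rho(\sqrt{|\tau|}\,\cdot)\|_{H^2}\lesssim|\tau|^{-1/4}\in L^2(-1,0)$. Lemma 4(b) handles both parts.

Let $v$ be the part $\tau=-k^2$ with $k\ge1$. Then
$$\hat v(-k^2,ky)=k^{-1}\hat h(-k^2)\hat\rho(y),\qquad w_s(-k^2,ky)\lesssim k^{s+1}\langle y\rangle^3|y^2-1|^{-2/3}.$$
Because $\hat\rho(\pm1)=0$, the $y$-integral in the norm converges, and
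$$\|v\|_{X^s}^2\lesssim\int_{\tau\le-1}|\tau|^{s+1/2}|\hat h|^2d\tau\lesssim\|h\|_{H^r}^2.$$

Finally put $g(k)=k^{s+1}|\hat h(-k^2)|$ for $k\ge1$ and $g=0$ elsewhere, so that $\|g\|_2\lesssim\|h\|_{H^r}$. Then
$$\langle\xi\rangle^s\int|\hat v|\,d\tau\le2\int|y|^{s-1}|\hat\rho(y)|\,g(\xi/y)\,dy.$$
By Minkowski's inequality, the $L^2_\xi$ norm of this is at most $2\|g\|_2\int|y|^{s-1/2}|\hat\rho(y)|dy$. The integral is finite because $\hat\rho(0)=0$. So $\|v\|_{Z^s}\lesssim\|h\|_{H^r}$, and Lemma 4(c) with $\lambda=1$ allows multiplication by $\psi$. ∎

Let $S_D(t)$ be the Dirichlet Schrödinger group. It is unitary on $L^2(\mathbb R^+)$ and on $H^{-1}(\mathbb R^+)=(H^1_0)^*$. On the latter space its generator has domain $H^1_0$.

**Lemma 9.** If $u\in\mathcal C^{-1}_T$, $u|_{x=0}=0$ and $Pu=F\in C([0,T];L^2(\mathbb R^+))$, then
$$u(t)=S_D(t)u(0)-i\int_0^tS_D(t-t')F(t')\,dt'.$$

*Proof.* Let $u_\varepsilon(t)=\int\eta_\varepsilon(t')u(t+t')dt'$, where $\eta_\varepsilon$ is now a time mollifier supported in $(0,\varepsilon)$. On $[0,T-\varepsilon]$, both $u_\varepsilon$ and $\partial_x^2u_\varepsilon=i\partial_tu_\varepsilon-F_\varepsilon$ are smooth in $t$ with values in $H^{-1}(\mathbb R^+)$. Hence $u_\varepsilon$ is smooth with values in $H^1(\mathbb R^+)$. It vanishes at $x=0$, so it satisfies the formula. Let $\varepsilon\to0$ in $H^{-1}$. ∎

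**Proposition 10.** There is a bounded linear map $\mathcal L:D^s\times Y^s\to Z^s$, independent of $s$, with the following property. For $T\le1$, the restriction of $\mathcal L(u_0,f,F)$ to $\Omega_T$ is the unique $u\in\mathcal C^s_T$ with $Pu=F$ and data $(u_0,f)$.

*Proof.* The map $\varphi\mapsto1_{x>0}(\varphi(x)-\varphi(-x))$ is bounded on $L^2$ and on $H^1$, hence from $H^{-s}$ to $H^{-s}_+$. Its transpose extends $u_0$ to some $\phi\in H^s(\mathbb R)$.

Put $G=\mathcal RF$, so that $P(-iG)=F-G$. Let
$$V=-iG+\psi(t)\Big(S(t)(\phi+iG(0))-i\int_0^tS(t-t')G(t')\,dt'\Big).$$
Then $V(0)=\phi$ and $PV=F$ for $|t|<1$. Lemma 4(b) gives $\|V\|_{Z^s}\lesssim\|\phi\|_{H^s}+\|F\|_{Y^s}$. Set
$$\mathcal L(u_0,f,F)=V+\psi B\big(1_{t>0}(f-V|_{x=0})\big).$$
Lemmas 4(a) and 8 give the bound and the data. Lemma 9 gives uniqueness. ∎

We write $\mathcal KF=\mathcal L(0,0,F)$.

## 5. Proof of Theorem 1

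**Existence.** Let $z=\mathcal L(u_0,f,0)$. We solve $u=z+\mathcal KQ(u,u)$.

For $0<\vartheta\le1$, give $Z^s$ the equivalent norm $\|u\|_\vartheta=\|u\|_{Z^{s_0}}+\vartheta\|u\|_{Z^s}$. By Propositions 7 and 10,
$$\|\mathcal KQ(u,v)\|_\vartheta\le C\|u\|_\vartheta\|v\|_\vartheta,$$
with $C$ independent of $\vartheta$. Define $u^{(1)}=z$ and $u^{(n)}=\sum_{j=1}^{n-1}\mathcal KQ(u^{(j)},u^{(n-j)})$. The Catalan recursion shows that $u^{(n)}$ is given by an $n$-linear map in $z$ of norm at most $(4C)^{n-1}$.

If the data are small in $D^{s_0}$, then $\|z\|_\vartheta<1/(4C)$ for small $\vartheta$. The series
$$u=\sum_{n\ge1}u^{(n)} \tag{9}$$
then converges in $Z^s$, depends analytically on the data, and solves (1) on $\Omega_1$.

The scaling $u\mapsto u_\lambda$ preserves the equation and is an isomorphism of $Z^s$. For $\lambda\le1$,
$$\|\lambda^2u_0(\lambda\cdot)\|_{H^{s_0}}\le\lambda^{3/2+s_0}\|u_0\|_{H^{s_0}},\qquad\|\lambda^2f(\lambda^2\cdot)\|_{H^{r}}\le\lambda^{1+2\min(r,0)}\|f\|_{H^{r}}.$$
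For $r=r(s_0)$ both powers are at most $\lambda^{1/2}$. Take $\lambda^{1/2}$ to be a small multiple of $(1+R)^{-1}$. This proves (a) with $T=\lambda^2$.

**Uniqueness.** Let $u,v\in Z^{s_0}_T$ be solutions with the same data. Let $U\in X^{s_0}$ extend $u+v$. Put $d=(u-v)_\lambda$ and $T'=\min\{1,T/\lambda^2\}$.

Let $W\in X^{s_0}$ be any extension of $d|_{\Omega_{T'}}$. By locality, $Pd=Q(\psi U_\lambda,W)$ in $\Omega_{T'}$. Proposition 10 then gives $d=\mathcal KQ(\psi U_\lambda,W)$ there. Apply Proposition 7 and Lemma 4(c), and take the infimum over $W$:
$$\|d\|_{X^{s_0}_{T'}}\le C\lambda^{1/2}\|U\|_{X^{s_0}}\|d\|_{X^{s_0}_{T'}}.$$
Thus $u=v$ up to time $\min\{T,\lambda^2\}$, for a $\lambda$ depending only on $\|U\|_{X^{s_0}}$. Since $X^{s_0}$ is translation invariant, finitely many repetitions reach $T$.

Finally, a strong solution extends by reflections to a function $U$ with $\Lambda^2\hat U\in L^2$. By Lemma 4 it lies in $Z^{s_0}_T$. ∎

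## 6. Proof of Theorem 2

For $I=[t_1,t_2]\subset[0,T]$ and $\theta\in C_c^\infty(\mathbb R^+)$ let
$$J(u)=i\langle u(t_2)-u(t_1),\theta\rangle-\int_I\langle u(t),\theta''\rangle\,dt.$$
Below, $I$ and $\theta$ depend on a large parameter $N$, but $\theta$ stays bounded in every Sobolev space. So $|J(u)|\lesssim\|u\|_{C([0,T];H^{s'})}$ uniformly in $N$. If $Pu$ is integrable, then $J(u)=\int_I\int\theta\,Pu$.

Let $d_N$ be smooth data that are bounded in $D^{s_0}$, with linear solutions $z_N\in Z^0\subset L^2(\mathbb R^2)$. By (9), the solution $u_N$ with data $\delta d_N$ satisfies
$$J(u_N)=\delta^2\int_I\int Q(z_N)\theta\,dx\,dt+O(\delta^3), \tag{10}$$
uniformly in $N$. We approximate $z_N$ by explicit functions $\tilde z$ with the same data. By Lemma 9, $\|z_N-\tilde z\|_{L^\infty_tL^2_x}\le\|P\tilde z\|_{L^1_tL^2_x}$.

**The case $\gamma\ne0$.** For a nonzero $\varphi\ge0$ in $C_c^\infty(\mathbb R)$, take
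$$\tilde z=N^{-1/4}e^{i(N^2t-Nx)}\varphi(x/N-2t).$$
Then $\|P\tilde z(t)\|_2\lesssim N^{-7/4}$. There are two choices of $\varphi$.

- If $\operatorname{supp}\varphi\subset(0,\infty)$, then $f=0$ and $\|u_0\|_{H^s}\lesssim N^{s+1/4}$.
- If $\operatorname{supp}\varphi\subset(-2T,0)$, then $u_0=0$ and $\|f\|_{H^r}\lesssim N^{2r-1/4}$.

In both cases the data are bounded in $D^{-1/4}$ and tend to zero in the weaker norm. Take $I=[0,T]$ and $\theta=N^{-1/2}\chi(x/N)$. By the Riemann–Lebesgue lemma, the integral in (10) tends to
$$\gamma\int_0^T\!\!\int\varphi(y-2t)^2\chi(y)\,dy\,dt,$$
which is nonzero for a suitable $\chi\in C_c^\infty(\mathbb R^+)$. For fixed small $\delta$, therefore, $u_N\not\to0$. This proves (a) and (b).

**The case $\gamma=0$.** Fix $c\in\mathbb C$ with $Q(c)\ne0$, and a nonzero $\varphi\ge0$ in $C_c^\infty(0,1)$. Let $t_N=0$ for (a) and $t_N=1/N$ for (b). Take $\theta=\varphi$, $I=[t_N,t_N+\varepsilon N^{-2}]$ and
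$$\tilde z^\pm=cNe^{i(N^2(t-t_N)\pm Nx)}\varphi\big(x\pm2N(t-t_N)\big).$$
Then $\|P\tilde z^\pm(t)\|_2\lesssim N$. For large $N$, and up to time $\max I$, these functions have the following data $d^\pm$.

- For $\tilde z^+$, and for $\tilde z^-$ when $t_N=0$, the boundary datum is zero and $\|u_0\|_{H^s}\lesssim N^{s+1}$.
- For $\tilde z^-$ when $t_N=1/N$, the initial datum is zero and $\|f\|_{H^r}\lesssim N^{2r+1/2}$.

So $d^\pm$ are bounded in $D^{-1}$. The corresponding linear solutions satisfy $\|z^\pm(t)-cNe^{\pm iNx}\varphi\|_{L^2(\mathbb R^+)}\lesssim\varepsilon N+1$ for $t\in I$. As $N\to\infty$,
$$\int_I\!\int Q(z^++z^-)\varphi=2\varepsilon Q(c)\int\varphi^3+O(\varepsilon^2)+o(1),\qquad\int_I\!\int Q(z^+)\varphi=O(\varepsilon^2)+o(1).$$
Fix $\varepsilon$ small and then $\delta$ small. By (10), the solution with data $\delta(d^++d^-)$ stays a fixed distance from zero, and also from the solution with data $\delta d^+$. The first fact, with $t_N=0$, gives (a). The second, with $t_N=1/N$, gives (b). ∎

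## 7. Proof of Theorem 3

### Absence of resonances

Waves emitted by the boundary have spatial profiles $e^{-kx}$ with $k$ in the first quadrant. The next lemma shows that such waves do not resonate at any order.

**Lemma 11.** Let $k_1,\dots,k_n$ have nonnegative real and imaginary parts, and let $E=\sum_{j<l}k_jk_l$. Then
$$2|E|\ge\sum_{j<l}|k_j||k_l|.$$

*Proof.* Write $k_j=a_j+ib_j$. Then $E=E_a-E_b+iE'$, where
$$E_a=\sum_{j<l}a_ja_l,\qquad E_b=\sum_{j<l}b_jb_l,\qquad E'=\Big(\sum a_j\Big)\Big(\sum b_j\Big)-a\cdot b.$$
By Cauchy–Schwarz,
$$\Big(\sum a_j\Big)\Big(\sum b_j\Big)=\sqrt{(|a|^2+2E_a)(|b|^2+2E_b)}\ge a\cdot b+2\sqrt{E_aE_b}.$$
So $E'\ge2\sqrt{E_aE_b}$, which is Aczél's inequality. It follows that $|E|\ge E_a+E_b$. Also $|E|\ge E'$. Adding these,
$$2|E|\ge\sum_{j<l}(a_j+b_j)(a_l+b_l)\ge\sum_{j<l}|k_j||k_l|.\qquad∎$$

For nonzero $k_j$ in the quadrant, define $c_1=1$ and
$$c_n(k_1,\dots,k_n)=-\frac1{2E}\sum_{j=1}^{n-1}c_j(k_1,\dots,k_j)\,c_{n-j}(k_{j+1},\dots,k_n).$$
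Let $K_1\ge K_2$ be the two largest of the $|k_j|$, and let $\Pi=\prod|k_j|^2$. Let $C_n\le4^n$ be the Catalan numbers. For $n\ge2$,
$$\sum_j|c_jc_{n-j}|\le C_{n-1}\frac{K_1^2K_2^2}{\Pi},\qquad|c_n|\le C_{n-1}\frac{K_1K_2}{\Pi}\le C_{n-1}\frac{K_1^2}{\Pi}. \tag{11}$$
This follows by induction. The bound $|c_n|\le C_{n-1}K_1^2/\Pi$ holds for $n=1$. Applied to the two blocks, it gives the first inequality in (11). Lemma 11 then gives the second.

### The series

Let $k(\tau)=\sqrt{i-\tau}$ be the principal root, so that $1\le|k|^2\sim\langle\tau\rangle$. Put
$$k_j=k(\tau_j),\qquad p=\sum k_j,\qquad\omega=\sum(1+i\tau_j).$$
Then $|p|\ge K_1$ and $Pe^{\omega t-px}=-2Ee^{\omega t-px}$. For $g_j\in C_c^\infty(\mathbb R^+)$ and $x\ge0$, define
$$U_n(t,x)=(2\pi)^{-n}\int_{\mathbb R^n}c_n\,e^{\omega t-px}\prod_j\hat g_j(\tau_j)\,d\tau_1\cdots d\tau_n.$$

For $\operatorname{Im}\tau_1\le0$, the root $k_1$ stays in the quadrant with $|k_1|\ge1$. So $c_n$ is holomorphic and bounded there. Cauchy's theorem in $\tau_1$ gives $U_n=0$ for $t\le0$.

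Let $-3/2<s<-1$ and $r=r(s)$. Put $\ell(g)=\||k|^{-2}\hat g\|_{L^1}$. Since $r>-1/2$, we have $\ell(g)\lesssim\|g\|_{H^r}$.

**Lemma 12.** There is a constant $C$ such that, for all $n$,
$$\sup_{x\ge0}\|\psi U_n(\cdot,x)\|_{H^r}+\sup_{0\le t\le1}\|U_n(t)\|_{H^s(\mathbb R^+)}\le C^n\prod_j\|g_j\|_{H^r}, \tag{12}$$
$$\|\psi U_n(\cdot,0)\|_{H^2}+\|U_n\|_{C([0,1];H^2)\cap C^1([0,1];L^2)}\le C^n\sum_j\|g_j\|_{H^2}\prod_{l\ne j}\ell(g_l). \tag{13}$$

*Proof.* Multiplication by $\psi e^{nt}$ has norm at most $C^n$ on $H^r$ and on $H^2$. For the norms in $t$ it is therefore enough to estimate $e^{-nt}U_n$.

*First term of (12).* The case $n=1$ is clear. For $n\ge2$, (11) bounds the time Fourier transform of $e^{-nt}U_n$ by $4^n$ times a sum of at most $n^2$ convolutions. Each has two factors $|k|^{-1}|\hat g_j|$ and $n-2$ factors $|k|^{-2}|\hat g_l|\in L^1$.

Choose $q$ with $\frac34+\frac r2<\frac1q<1+r$, which is possible because $r>-1/2$. Hölder's inequality gives $\||k|^{-1}\hat g\|_q\lesssim\|g\|_{H^r}$. By Young's inequality each convolution lies in $L^{q_*}$, where $\frac1{q_*}=\frac2q-1\in(\frac12+r,\frac12)$. Multiplication by $\langle\tau\rangle^r$ maps $L^{q_*}$ to $L^2$, which gives the bound.

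*Second term of (12).* Pair $U_n(t)$ with $\varphi\in C_c^\infty(\mathbb R^+)$. This replaces $e^{-px}$ by the Laplace transform $\Phi(p)$ of $\varphi$. The function $(1+p)^{-s}\Phi(p)$ lies in the Hardy space of the right half-plane, with norm comparable to $\|\varphi\|_{H^{-s}}$.

We use Carleson's embedding theorem [7, Ch. II]: if a measure on the half-plane gives every disc mass at most a constant times its radius, then the Hardy space embeds in $L^2$ of that measure. The curve $k(\mathbb R)$ is the monotone graph $2\operatorname{Re}k\operatorname{Im}k=1$. So arclength on its translates satisfies this condition uniformly.

Since $d\tau=2|k|\,|dk|$, we obtain for every $p'$ in the closed first quadrant
$$\int|\hat g(\tau)||\Phi(k+p')|\,d\tau\lesssim\|g\|_{H^r}\Big(\int|k|^{-2s}|\Phi(k+p')|^2|dk|\Big)^{1/2}\lesssim\|g\|_{H^r}\|\varphi\|_{H^{-s}}.$$
Here we used $|k|\le|1+k+p'|$. Apply this in the variable with the largest $|k_j|$, taking $p'$ to be the sum of the other roots. By (11), the other variables contribute $\prod_{l\ne j}\ell(g_l)$.

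*Estimate (13).* Use $|c_n|\le4^nK_1^2/\Pi$. For the trace, apply $\langle\sum\tau_j\rangle\lesssim nK_1^2$ and Young's inequality. For the other norm, we have $|\omega|+|p|^2\le2n^2K_1^2$. Also $\operatorname{Re}p\ge1/(2K_1)$, so $\|e^{-px}\|_{L^2(\mathbb R^+)}\le K_1^{1/2}$. The bound now follows from $\||k|^{5/2}\hat g\|_1\lesssim\|g\|_{H^2}$. ∎

Thus $U_n$ extends to a bounded multilinear map $(H^r_+)^n\to\mathcal C^s_1$. Write $U_n[g]$ when all its arguments equal $g$, and put $u[g]=\sum_{n\ge1}U_n[g]$.

We check that $u[g]$ solves the equation whenever $\ell(g)$ is small. Let $\varphi\in C_c^\infty(\Omega_1)$ be supported in $x\ge x_0>0$. Four integrations by parts in $x$ give
$$|\langle e^{\omega t-px},\varphi\rangle|\le C_\varphi e^ne^{-x_0\operatorname{Re}p}K_1^{-4}.$$
By (11), the integrals representing $U_n$, $PU_n$ and $\sum_jU_jU_{n-j}$ converge absolutely after pairing with $\varphi$. Each is bounded by
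$$C_\varphi\,(C\ell(g))^n. \tag{14}$$
By the definition of $c_n$, the last two integrals have the same integrand.

Mollifying $U_j$ and $U_{n-j}$ multiplies the integrand of their product by a factor that tends to $1$ and is bounded by $Ce^{C\varepsilon(n+\operatorname{Re}p)}$. Dominated convergence gives $(\eta_\varepsilon*u[g])^2\to Pu[g]$ in $\mathcal D'(\Omega_1)$.

### Proof of (a)

Since $\|\lambda^2f(\lambda^2\cdot)\|_{H^r}\le\lambda^{1+2r}\|f\|_{H^r}$ for $\lambda\le1$, scaling reduces us to small $f\in H^r_+$ and $T=1$.

We have $U_1[g](t,0)=e^tg(t)$. So the boundary condition holds if
$$g+\sum_{n\ge2}e^{-t}\psi\,U_n[g](\cdot,0)=e^{-t}\psi f. \tag{15}$$
By (12) and the vanishing for $t\le0$, the $n$-th term is $n$-linear on $H^r_+$ with norm at most $C^n$. The contraction principle gives a unique small solution $g\in H^r_+$, analytic in $f$. Then $u=u[g]\in\mathcal C^s_1$ solves (1) and depends analytically on $f$.

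By (13), the same multilinear bounds hold on $H^2_+$ with the norm $\|\cdot\|_{H^r}+\vartheta\|\cdot\|_{H^2}$, uniformly for $0<\vartheta\le1$. If $f\in C_c^\infty(\mathbb R^+)$, take $\vartheta$ small and solve (15) in this norm. This shows that $g\in H^2_+$. By (13), $u$ is then a strong solution, and it is unique by Theorem 1(b). ∎

### Proof of (b)

Take $g_N=2N\chi(t)\cos(N^2t)$. Then $\ell(g_N)\lesssim N^{-1}$ and $\||k|^{-1}\hat g_N\|_1\lesssim1$. For large $N$, (13) shows that $u_N=u[g_N]$ is a strong solution with zero initial datum. By (14), $u_N\to0$ in $\mathcal D'(\Omega_1)$.

We compute the boundary values term by term. For $r<-1/2$,
$$\|U_1[g_N](\cdot,0)\|_{H^r}=\|e^tg_N\|_{H^r}\lesssim N^{1+2r}\to0.$$
By (11), $\sum_{n\ge3}|U_n[g_N](t,0)|\lesssim N^{-1}$ uniformly on $[0,1]$.

Finally, $c_2=-1/(2k_1k_2)$. The quotients $N/k(\tau-N^2)$ and $N/k(\tau+N^2)$ are $O(\langle\tau\rangle^{1/2})$ and tend to $1$ and $-i$ respectively. Hence, uniformly on $[0,1]$,
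$$U_2[g_N](t,0)=-\tfrac12e^{2t}\chi^2\big(e^{-iN^2t}-ie^{iN^2t}\big)^2+o(1).$$
The oscillating terms tend to zero in $H^r$, so $u_N(\cdot,0)\to ie^{2t}\chi^2$ in $H^r(0,T)$.

For small $\chi\ne0$, the solution with boundary datum $ie^{2t}\chi^2$ exists on $[0,T]$ and is nonzero. It is therefore not the limit of $u_N$. ∎
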